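\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\dom}{\mathit{Dom}}
\newcommand{\rstr}{\mathit{Restr}}
\newcommand{\srstr}{\mathit{Restr}^o}

\begin{document}
\title{A Short Proof of the Representation Theorem for DAG-Exchangeable Arrays}
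\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jung, Lee, Staton and Yang (2021) showed that a collection of random arrays whose symmetries are prescribed by a finite directed acyclic graph can be generated from independent uniform random variables, one for each partial index. We give a short, self-contained proof of their theorem in its full, fine-grained form. We cut explicit blocks out of a relabeled copy of the arrays, and obtain the conditional independence of these blocks from one re-indexing and Pythagoras' theorem. The proof uses no invariant or tail $\sigma$-fields, no martingale convergence and no induction on the graph. It does not assume the de Finetti, Aldous--Hoover or Austin--Panchenko theorems, which are special cases.

\vspace{3mm}
\noindent Key words: Exchangeability, DAG-exchangeability, Hierarchical exchangeability, Aldous--Hoover representation, Conditional independence
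\end{abstract}

\section{Introduction}

In \cite{JLSY}, Jung, Lee, Staton and Yang study random arrays that have one coordinate for each vertex of a finite directed acyclic graph (DAG). The law of such an array is required to be unchanged when the labels at a vertex are permuted, and the permutation may vary with the labels at the ancestors of that vertex. Their representation theorem contains the Aldous--Hoover theorem for separately exchangeable arrays \cite{Aldous81,Hoover} and its hierarchical version due to Austin and Panchenko \cite{AP}. In this work we give a short proof of it from first principles.

We begin with the setting. Identify a finite DAG $G$ with its vertex set, and write $u\preceq v$ if $u=v$ or a directed path leads from $u$ to $v$. A set $C\subseteq G$ is \textbf{closed} if $u\preceq v\in C$ implies $u\in C$, and $\cA_C$ is the family of closed subsets of $C$. Let $\N=\{1,2,\ldots\}$. For closed $C$, the elements of $\N^C$ are called \textbf{multi-indices}, and a \textbf{$C$-type random array} is a family of random variables indexed by $\N^C$, with values in a Borel space $\cX$.

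\begin{defi}
A \textbf{$G$-automorphism} is a bijection $\tau$ of $\N^G$ such that, for all $C\in\cA_G$ and $\alpha,\beta\in\N^G$,
$$
\alpha|_C=\beta|_C\iff\tau(\alpha)|_C=\tau(\beta)|_C .
$$
A $G$-type array $\bX=(X_\alpha:\alpha\in\N^G)$ is \textbf{DAG-exchangeable} if $(X_{\tau(\alpha)}:\alpha\in\N^G)\ed\bX$ for every $G$-automorphism $\tau$.
\end{defi}

\begin{thm}[\cite{JLSY}]\label{thm:single}
For every DAG-exchangeable $G$-type array $\bX$ there is a measurable $g:[0,1]^{\cA_G}\to\cX$ such that
$$
\bX\ed\Big(g\big(U_{\alpha|_C}:C\in\cA_G\big):\alpha\in\N^G\Big),
$$
where the $U_\beta$ are independent and uniform on $[0,1]$.
\end{thm}

The main theorem of \cite{JLSY} is a \emph{fine-grained} version, which represents arrays of several types at once. We state it as Theorem~\ref{thm:main}, and it is the result that we prove.

We know of three earlier routes to these theorems. The proof in \cite{JLSY} attaches to each multi-index the $\sigma$-field of events invariant under its stabilizer, and encodes these $\sigma$-fields in a ``symmetry array.'' It identifies them with tail $\sigma$-fields, imports their conditional independence from Hoover \cite{Hoover}, and reconciles the representations on sub-DAGs by a double induction. Lee \cite{Lee} also works with the symmetry array, but proves the conditional independence without Hoover's result and then codes the array level by level. His theorem also covers jointly exchangeable arrays, which we do not consider. Finally, \cite[Appendix A]{JLSY} derives Theorem~\ref{thm:single} from a model-theoretic theorem of Crane and Towsner \cite{CT}. More recently, Jung \cite{Jung} identified the $G$-automorphisms with the generalized wreath product of \cite{BPRS}, and restated the theorem in those terms.

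Our proof does without the symmetry array. In its place we use blocks of entries of the array itself, obtained by completing a multi-index with spare labels. Several ingredients are borrowed. Conditioning on entries with spare labels and then coding by uniform variables is the classical approach to the Aldous--Hoover theorem; see \cite{Aldous85}, \cite[Ch.~7]{Kal05} and \cite{Austin}. The $L^2$ argument that we use is \cite[Lemma 1.3]{Kal05}, and the level-by-level order of coding is as in \cite{Lee}. A map with the same case distinction as our \eqref{eq:tau} appears in \cite[Section 4.1]{JLSY}, where it serves to compare tail $\sigma$-fields.

The point that we have not seen elsewhere is to let the supply of spare labels \emph{shrink} as the multi-index grows. A single injection can then fix one block and move all other blocks of the same or lower level into the blocks below it. This yields the required conditional independence exactly, with no passage to a limit. The only result quoted without proof in the main argument is the textbook fact that a conditional distribution can be sampled with one uniform variable (Lemma~\ref{lem:sample}).

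Section~\ref{sec:examples} illustrates the idea on small graphs. Section~\ref{sec:main} states the main theorem, defines the blocks, and reduces the theorem to a representation of the blocks, which is proved in Section~\ref{sec:proof}. Appendix~\ref{app:AH}, which the main proof does not use, gives a second route for readers willing to assume the Aldous--Hoover theorem. Appendix~\ref{app:supp} contains the two standard lemmas.

\section{Examples}\label{sec:examples}

This section is for orientation only. Rename the labels so that they range over $\Q$, and call the resulting array $Z$. We aim to represent the entries with labels $i,j\in\N$, and we regard the negative rationals as spare labels.

\begin{example}\label{ex}
\leavevmode
\begin{itemize}
\item[(a)] \emph{de Finetti Sequences:} Let $G$ be a single vertex. The blocks are $(Z_p:p<0)$ and the single entries $Z_i$. There is an injection of $\Q$ that fixes $i$ and makes every other label negative. So the first block predicts $Z_i$ as well as all the other entries together do. This says that the $Z_i$ are conditionally independent given the first block.

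\item[(b)] \emph{Aldous--Hoover Arrays:} Let $G$ have two vertices and no edge. There are four kinds of blocks:
$$
(Z_{pq}:p,q<0),\qquad (Z_{iq}:q<-1),\qquad (Z_{pj}:p<-1),\qquad Z_{ij}.
$$
Consider the block in row $i$. Keep row $i$ and the columns $q<-1$ in place. Inject the other rows into the negative rationals, and the other columns into the gap $[-1,0)$. This fixes the block and moves every entry outside row $i$ into the first block. So, given the first block, the block in row $i$ is independent of all other rows.

\item[(c)] \emph{Nested Sequences:} Let $G$ be a single edge, directed from the first coordinate to the second. The blocks are those of (b), without the third kind. They suffice because different rows may now be re-indexed differently. While keeping $Z_{ij}$ in place, we can move every $Z_{pj}$ with $p\ne i$ into the first block.
\end{itemize}
\end{example}

\section{Main Result}\label{sec:main}

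Let $I_G\defeq\bigcup_{C\in\cA_G}\N^C$. For $\alpha\in\N^C$ we write
$$
\dom(\alpha)\defeq C,\qquad |\alpha|\defeq|C|,\qquad \rstr(\alpha)\defeq\{\alpha|_D:D\in\cA_C\},
$$
and $\srstr(\alpha)\defeq\rstr(\alpha)\setminus\{\alpha\}$. A family indexed by $\rstr(\alpha)$ or $\srstr(\alpha)$ is always listed according to the domains $D$. If $\tau$ is a $G$-automorphism and $C$ is closed, then $\tau(\alpha)|_C$ depends only on $\alpha|_C$, so $\tau$ also acts on $\N^C$.

\begin{defi}
Let $\cC$ be a sequence of distinct closed sets. A collection $\X=(X_{C,\alpha}:C\in\cC,\ \alpha\in\N^C)$ of $\cX$-valued random variables is \textbf{DAG-exchangeable} if
$$
\tau(\X)\defeq(X_{C,\tau(\alpha)}:C\in\cC,\ \alpha\in\N^C)\ed\X
$$
for every $G$-automorphism $\tau$.
\end{defi}

\begin{thm}[{\cite[Theorem 3.2]{JLSY}}]\label{thm:main}
For every DAG-exchangeable collection $\X$ there are measurable functions $f_C:[0,1]^{\cA_C}\to\cX$, $C\in\cC$, such that
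$$
\X\ed\Big(f_C\big(U_\beta:\beta\in\rstr(\alpha)\big):C\in\cC,\ \alpha\in\N^C\Big),
$$
where $(U_\beta:\beta\in I_G)$ are independent and uniform on $[0,1]$.
\end{thm}

Theorem~\ref{thm:single} is the case $\cC=(G)$.

\subsection{Representations of Blocks Built from Spare Labels}

Let $L$ be $\N$ or $\Q$. We call $\tau:L^G\to L^G$ \textbf{triangular} if
$$
\tau(x)(v)=\pi_{v,a}\big(x(v)\big),\qquad\text{where } a=(x(u):u\prec v),
$$
for some injections $\pi_{v,a}:L\to L$. Such a map also acts on $L^C$ for each closed $C$.

\begin{lem}\label{lem:tri}
If $\X$ is DAG-exchangeable, then $\tau(\X)\ed\X$ for every triangular map $\tau$ of $\N^G$.
\end{lem}

\begin{proof}
Suppose first that all the $\pi_{v,a}$ are bijections. For closed $C$ and $y\in\N^C$, the equations $\tau(x)(v)=y(v)$, $v\in C$, have exactly one solution $x\in\N^C$, found by treating each vertex after its ancestors. So $\tau$ acts bijectively on every $\N^C$, and hence is a $G$-automorphism. In general, the values of $\tau$ at finitely many multi-indices involve each $\pi_{v,a}$ at only finitely many points, and there it agrees with some bijection. Thus $\tau(\X)$ and $\X$ have the same finite-dimensional distributions.
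\end{proof}

Fix a DAG-exchangeable $\X$ and a bijection $b:\Q\to\N$. We rename the labels and gather the collection into one array by setting
$$
Z_x\defeq\big(X_{C,\,b\circ x|_C}:C\in\cC\big),\qquad x\in\Q^G .
$$
Conjugation by $b$ turns triangular maps of $\Q^G$ into triangular maps of $\N^G$. So Lemma~\ref{lem:tri} gives
\begin{equation}\label{eq:inv}
(Z_{\tau(x)}:x\in\Q^G)\ed(Z_x:x\in\Q^G)\qquad\text{for every triangular $\tau$.}
\end{equation}

\begin{defi}
For $k\ge0$ let $R_k\defeq\{q\in\Q:q<-k\}$. For closed $C$ and $\alpha\in\N^C$, let
$$
B_\alpha\defeq\big\{x\in\Q^G:\ x|_C=\alpha\ \text{ and }\ x(v)\in R_{|C|}\text{ for all }v\notin C\big\}.
$$
The \textbf{block} at $\alpha$ is $Y_\alpha\defeq(Z_x:x\in B_\alpha)$. We write $\bY^o_\alpha\defeq(Y_\beta:\beta\in\srstr(\alpha))$.
\end{defi}

We list the entries of $Y_\alpha$ according to $x|_{G\setminus C}$. Then $Y_\alpha$ takes values in a space $\cY_C$ that depends only on $C$. This space is Borel, being a countable power of $\cX$.

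\begin{prop}\label{prop:rep}
There are measurable functions $h_C$, $C\in\cA_G$, such that the variables defined recursively by
\begin{equation}\label{eq:rec}
Y'_\alpha\defeq h_{\dom(\alpha)}\Big(\big(Y'_\beta:\beta\in\srstr(\alpha)\big),\,U_\alpha\Big)
\end{equation}
satisfy $(Y'_\alpha:\alpha\in I_G)\ed(Y_\alpha:\alpha\in I_G)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Unwinding \eqref{eq:rec} gives measurable $F_C$ with $Y'_\alpha=F_C(U_\beta:\beta\in\rstr(\alpha))$ for all $\alpha\in\N^C$. For $C\in\cC$, let $p_C:\cY_C\to\cX$ return the $C$-component of one fixed entry of a block. Then $p_C(Y_\alpha)=X_{C,b\circ\alpha}$ for all $\alpha\in\N^C$. The map $\alpha\mapsto b\circ\alpha$ is triangular on $\N^G$, so Lemma~\ref{lem:tri} and Proposition~\ref{prop:rep} give
$$
\X\ed\big(X_{C,b\circ\alpha}\big)_{C,\alpha}=\big(p_C(Y_\alpha)\big)_{C,\alpha}\ed\big(p_C(Y'_\alpha)\big)_{C,\alpha}.
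$$
Take $f_C=p_C\circ F_C$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\noindent\textbf{Overview of the proof of Proposition~\ref{prop:rep}}
\vspace{2mm}

We sample the blocks one at a time, in order of increasing $|\alpha|$. The next proposition says that each block needs only the blocks at its strict restrictions as input, and that one sampling rule serves all multi-indices with the same domain.

\begin{prop}\label{prop:key}
Let $C$ be closed and $\alpha\in\N^C$.
\begin{itemize}
\item[(a)] The law of $(\bY^o_\alpha,Y_\alpha)$ depends only on $C$.
\item[(b)] Given $\bY^o_\alpha$, the block $Y_\alpha$ is conditionally independent of the family $(Y_\beta:\beta\neq\alpha,\ |\beta|\le|\alpha|)$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Let $U$ be uniform on $[0,1]$. By Lemma~\ref{lem:sample} and part (a), for each closed $C$ there is a measurable $h_C$ such that, for every $\alpha\in\N^C$, the law $K_C(y,\cdot)$ of $h_C(y,U)$ is a conditional distribution of $Y_\alpha$ given $\bY^o_\alpha=y$. Define $Y'$ by \eqref{eq:rec}.

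Fix $n$, and list the multi-indices with all labels at most $n$ as $\alpha_1,\ldots,\alpha_m$, with $|\alpha_1|\le\cdots\le|\alpha_m|$. Each comes after its strict restrictions. By part (b), the conditional distribution of $Y_{\alpha_j}$ given $Y_{\alpha_1},\ldots,Y_{\alpha_{j-1}}$ is $K_{\dom(\alpha_j)}(\bY^o_{\alpha_j},\cdot)$. The same holds with $Y'$ in place of $Y$, because $U_{\alpha_j}$ is independent of $Y'_{\alpha_1},\ldots,Y'_{\alpha_{j-1}}$. Hence $(Y_{\alpha_j})_{j\le m}\ed(Y'_{\alpha_j})_{j\le m}$. As $n$ is arbitrary, the two arrays have the same law.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}[Proof of (a)]
Given $\alpha'\in\N^C$, apply \eqref{eq:inv} to the map that transposes the labels $\alpha(v)$ and $\alpha'(v)$ at each $v\in C$. It changes no negative label. So for every $D\in\cA_C$ it carries $B_{\alpha|_D}$ onto $B_{\alpha'|_D}$ and respects the listing of the entries.
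\end{proof}

\begin{proof}[Proof of (b)]
Let $k=|C|$. For $k=0$ the family in (b) is empty, so assume $k\ge1$. Since $R_{k-1}\setminus R_k$ is infinite, there is an injection $\pi:\Q\to R_{k-1}$ that fixes $R_k$ pointwise. For $x\in\Q^G$, define the closed set
$$
D(x)\defeq\{v\in C:x(u)=\alpha(u)\text{ for all }u\preceq v\},
$$
and put
\begin{equation}\label{eq:tau}
\tau(x)(v)\defeq
\begin{cases}
\alpha(v)&\text{if }v\in D(x),\\
\pi(x(v))&\text{otherwise.}
\end{cases}
\end{equation}
Once the labels $x(u)$, $u\prec v$, are given, the map $x(v)\mapsto\tau(x)(v)$ is either $\pi$, or $\pi$ redefined at the single point $\alpha(v)$ so as to fix it. Both maps are injective, since $\pi$ takes only negative values and $\alpha(v)>0$. Thus $\tau$ is triangular.

Let $O\defeq\{x\in\Q^G:x|_C\ne\alpha\}$. We make three observations.
\begin{enumerate}
\item \emph{$\tau$ fixes $B_\alpha$ pointwise.} If $x\in B_\alpha$, then $D(x)=C$ and the labels of $x$ outside $C$ lie in $R_k$.
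\item \emph{$\tau$ maps $O$ into the union of the $B_\beta$ with $\beta\in\srstr(\alpha)$.} If $x\in O$, then $D=D(x)$ is a proper subset of $C$. The point $\tau(x)$ agrees with $\alpha$ on $D$, and its other labels lie in $R_{k-1}\subseteq R_{|D|}$. So $\tau(x)\in B_{\alpha|_D}$.
\item \emph{$B_\beta\subseteq O$ whenever $\beta\ne\alpha$ and $|\beta|\le k$.} A point $x\in B_\beta$ is positive exactly on $\dom(\beta)$. So $x|_C=\alpha$ would force $\beta$ to extend $\alpha$, which is impossible.
\end{enumerate}
Set $\zeta\defeq(Z_x:x\in O)$ and $\zeta'\defeq(Z_{\tau(x)}:x\in O)$. By \eqref{eq:inv} and the first observation, $(Y_\alpha,\zeta)\ed(Y_\alpha,\zeta')$. By the second and third,
$$
\sigma(\zeta')\subseteq\sigma(\bY^o_\alpha)\subseteq\sigma(\zeta).
$$
Lemma~\ref{lem:contract} now shows that $Y_\alpha$ is conditionally independent of $\zeta$ given $\bY^o_\alpha$. By the third observation, the family in (b) is a function of $\zeta$.
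\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The sets $R_k$ shrink in order to make room for $\pi$. If all blocks drew their spare labels from one set $R$, we would need an injection of $\Q$ into $R$ that fixes $R$ pointwise, and there is none.
\end{remark}

\appendix

\section{A Second Proof from the Aldous--Hoover Theorem}\label{app:AH}

In this appendix only, we assume the Aldous--Hoover theorem in the following form \cite{Hoover}, \cite[Ch.~7]{Kal05}. Suppose that the law of an array $\bX=(X_\alpha:\alpha\in\N^G)$ in a Borel space is invariant under separate permutations of the labels in each coordinate. Then
$$
\bX\ed\Big(g_0\big(W_{\alpha|_H}:H\subseteq G\big):\alpha\in\N^G\Big)
$$
for some measurable $g_0$ and independent uniform variables $W_\gamma$, $\gamma\in\bigcup_{H\subseteq G}\N^H$. Here $H$ ranges over all subsets of $G$. We write $\overline H$ for the smallest closed set containing $H$.

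\begin{proof}[Second proof of Theorem~\ref{thm:single}]
A DAG-exchangeable $\bX$ has the invariance just described. For each $v$ choose an injection $c_v:\N^{\overline{\{v\}}}\to\N$, and let $\rho(\alpha)(v)\defeq c_v(\alpha|_{\overline{\{v\}}})$. The map $\rho$ is triangular, so Lemma~\ref{lem:tri} gives
$$
\bX\ed(X_{\rho(\alpha)})_\alpha\ed\Big(g_0\big(W_{\rho(\alpha)|_H}:H\subseteq G\big)\Big)_\alpha .
$$
For each $H$, the restrictions $\rho(\alpha)|_H$ and $\alpha|_{\overline H}$ determine each other. Hence the vectors
$$
\bW_\beta\defeq\big(W_{\rho(\beta)|_H}:\overline H=\dom(\beta)\big),\qquad\beta\in I_G,
$$
are independent, and each is uniform on a cube that depends only on $\dom(\beta)$. The arguments of $g_0$ above are exactly the components of the $\bW_{\alpha|_C}$, $C\in\cA_G$. It remains to generate each $\bW_\beta$ from one uniform variable $U_\beta$, by a function that depends only on $\dom(\beta)$.
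\end{proof}

\begin{proof}[Proof that Theorem~\ref{thm:single} implies Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:single} to the array $X_\alpha\defeq(X_{C,\alpha|_C}:C\in\cC)$, and let $g_C$ be the components of the resulting function $g$. Fix $C\in\cC$, and write the argument of $g_C$ as $(u,w)$, where $u$ collects the coordinates in $\cA_C$. Choose $\alpha,\alpha'\in\N^G$ that agree on $C$ and differ at every other vertex. Then $X_\alpha$ and $X_{\alpha'}$ have the same $C$-component, while $\alpha|_D=\alpha'|_D$ exactly when $D\subseteq C$. Therefore $g_C(u,w)=g_C(u,w')$ for almost every $(u,w,w')$. By Fubini's theorem, there is a fixed $w'$ for which this holds for almost every $(u,w)$. Take $f_C\defeq g_C(\cdot,w')$.
\end{proof}

\begin{remark}
Whether the fine-grained theorem can be deduced from the theorem of Crane and Towsner is left open in \cite{JLSY} and \cite{Jung}. The last argument, combined with the derivation of Theorem~\ref{thm:single} in \cite[Appendix A]{JLSY}, shows that it can.
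\end{remark}

\section{Supplementary Results}\label{app:supp}

The first lemma is a form of \cite[Lemma 1.3]{Kal05}. We include its proof.

\begin{lem}\label{lem:contract}
Let $\xi,\eta,\zeta,\zeta'$ be random elements with $(\xi,\zeta)\ed(\xi,\zeta')$ and $\sigma(\zeta')\subseteq\sigma(\eta)\subseteq\sigma(\zeta)$. Then $\xi$ and $\zeta$ are conditionally independent given $\eta$.
\end{lem}

\begin{proof}
Let $\phi$ be the indicator of an event $\{\xi\in A\}$. The two hypotheses give
$$
\|\E[\phi\mid\zeta]\|_2=\|\E[\phi\mid\zeta']\|_2\le\|\E[\phi\mid\eta]\|_2 .
$$
But $\E[\phi\mid\eta]$ is an orthogonal projection of $\E[\phi\mid\zeta]$. By Pythagoras' theorem the two are almost surely equal.
\end{proof}

The second lemma combines the existence of regular conditional distributions with the representation of kernels by uniform variables \cite[Theorem 6.3 and Lemma 3.22]{Kal02}. For real-valued $\xi$, the function $h$ is the conditional quantile function.

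\begin{lem}\label{lem:sample}
Let $\xi$ be a random element of a Borel space, let $\eta$ be any random element, and let $U$ be uniform on $[0,1]$. There is a measurable function $h$ such that the law of $h(y,U)$ is a regular conditional distribution of $\xi$ given $\eta=y$.
\end{lem}

\end{document}
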